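\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\DeclareMathOperator{\cros}{cros}
\DeclareMathOperator{\nest}{nest}
\DeclareMathOperator{\type}{type}
\DeclareMathOperator{\In}{In}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\tr}{tr}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\la}{\lambda}
\newcommand{\bla}{\boldsymbol\lambda}
\newcommand{\eps}{\varepsilon}

\title[Crossings, nestings and Jordan types]{Crossings, nestings and Jordan types in fillings of moon polyominoes and networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Crossings and nestings in set partitions obey two symmetries, one for their numbers and one for their maximal sizes, and no bijection realizes both. We show that these are the extreme cases of a single theorem: random matrices over a finite field supported on the crossings and on the nestings have equidistributed Jordan types. The distribution is a product of Hall--Littlewood structure constants. The formula holds for arbitrary fillings of moon polyominoes and, more generally, for decompositions of a flow in any acyclic network. For matchings, we prove that the largest Jordan block has Tracy--Widom fluctuations.
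\end{abstract}

\maketitle

\section{Introduction}

The aim of this paper is to join the two main theories of crossings and nestings. One counts chains of length two, and is due to Kasraoui and Zeng~\cite{KaZe} and Kasraoui~\cite{Ka}. The other measures longest chains, and is due to Chen, Deng, Du, Stanley and Yan~\cite{CDDSY}, Krattenthaler~\cite{Kr} and Rubey~\cite{Ru}.

An \emph{arc} of a set partition $\pi$ of $[n]$ is a pair $(i,j)$, $i<j$, of consecutive elements of a block. Arcs $(i_1,j_1),\dots,(i_k,j_k)$ with $i_1<\dots<i_k$ form a \emph{$k$-crossing} if $i_k<j_1<\dots<j_k$, and a \emph{$k$-nesting} if $j_k<\dots<j_1$. We write $\cros_2(\pi)$ and $\nest_2(\pi)$ for the numbers of $2$-crossings and $2$-nestings, and $\cros(\pi)$ and $\nest(\pi)$ for the sizes of a largest crossing and a largest nesting. Let $\cP_n(S,T)$ be the set of partitions whose arcs have $S$ as set of left endpoints and $T$ as set of right endpoints. A \emph{matching} is a partition into blocks of size two.

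A nonempty $\cP_n(S,T)$ contains one noncrossing and one nonnesting partition. This fact was generalized in \cite{KaZe} and in \cite{CDDSY}, respectively, to
\begin{align}
\sum_{\pi\in\cP_n(S,T)}p^{\cros_2(\pi)}q^{\nest_2(\pi)}
&=\sum_{\pi\in\cP_n(S,T)}p^{\nest_2(\pi)}q^{\cros_2(\pi)},\label{eq:KZ}\\
\sum_{\pi\in\cP_n(S,T)}p^{\cros(\pi)}q^{\nest(\pi)}
&=\sum_{\pi\in\cP_n(S,T)}p^{\nest(\pi)}q^{\cros(\pi)}.\label{eq:CDDSY}
\end{align}
Both are statements about fillings of a triangular shape. Kasraoui~\cite{Ka} extended \eqref{eq:KZ} to moon polyominoes, with a product formula for the distribution. Krattenthaler~\cite{Kr} extended \eqref{eq:CDDSY} to Ferrers shapes, and Rubey~\cite{Ru} extended it to moon polyominoes, both by means of the Robinson--Schensted--Knuth correspondence.

The two theories thus hold on the same shapes, for apparently unrelated reasons, and one would like a theorem that contains both. The obvious candidate is false. Rubey and Stump~\cite[Example 2.4]{RuSt} showed that no bijection exchanges $(\cros_2,\cros)$ with $(\nest_2,\nest)$.

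We obtain such a theorem by writing a random element of a finite field on every crossing and every nesting. This produces nilpotent matrices. The probability that they vanish records $\cros_2$ and $\nest_2$, while over a large field their largest Jordan blocks record $\cros$ and $\nest$. We determine the whole distribution of their Jordan types over every finite field. The result is not confined to polyominoes. It holds for all the framed networks of Danilov, Karzanov and Koshevoy~\cite{DKK}, who proved that a flow has exactly one noncrossing decomposition into paths. The formula is explicit enough to extend to every finite field the limit theorem of Baik and Rains~\cite{BaRa} for the largest nesting of a random matching.

The closest earlier work is that of Karp and Thomas~\cite{KaTh}, who carried out over a finite field Steinberg's description~\cite{St} of the Robinson--Schensted correspondence. Their result contains our formula for a single rectangle. Our proof uses Hua's method~\cite{Hua} of counting quiver representations together with an endomorphism. Generic Jordan forms were related to chains in posets by Gansner and Saks (see \cite{BrFo}), and to fillings of Ferrers shapes by Garver, Patrias and Thomas~\cite{GPT} and Dequ\^ene~\cite{De}. Jordan types in the incidence algebra of one fixed poset are counted in \cite{MRS}. Related invariance properties of last passage percolation and of vertex models appear in \cite{BGW,Da,Ga}.

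\section{The main results}

Throughout, $K$ is a finite field and $q=1/|K|$. The \emph{type} of a nilpotent matrix is the integer partition formed by the sizes of its Jordan blocks.

Give each $2$-crossing and each $2$-nesting of a set partition $\pi$ an independent, uniformly distributed \emph{label} in $K$. For $1\le t<n$, let $X_t$ and $N_t$ be the following square matrices, indexed by the arcs $(i,j)$ with $i\le t<j$. If the arc $a$ starts before the arc $b$, the label of the pair is the $(a,b)$ entry of $X_t$ when they cross, and of $N_t$ when they nest. All other entries are $0$.

\begin{thm}\label{thm:partitions}
If $\pi$ is uniformly distributed on $\cP_n(S,T)$, then the sequences $(\type X_t)_{1\le t<n}$ and $(\type N_t)_{1\le t<n}$ have the same distribution.
\end{thm}

This is a special case of a much more general formula, for which we need some definitions. A \emph{network} is a finite acyclic directed graph, with multiple edges allowed, in which every source and every sink has degree one and no edge joins a source to a sink. The other vertices are \emph{inner}. An edge is \emph{outer} if it meets a source or a sink, and \emph{inner} otherwise. A \emph{site} is an edge or an inner vertex. Products and sums over $v$ always run over the inner vertices. A \emph{framing} is a choice, for every $v$, of total orders on the set $\In(v)$ of incoming edges and on the set $\Out(v)$ of outgoing edges.

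A \emph{route} is a path from a source to a sink. A site $s$ on a route divides it into a \emph{past} and a \emph{future}. Two different pasts at $s$, read backwards from $s$, first differ in two edges of some $\In(v)$, and we order the pasts as these edges are ordered. Futures are ordered in the same way, by means of the sets $\Out(v)$. Both orders are total.

A \emph{filling} $F$ is a finite multiset of routes, in which the route $r$ has multiplicity $F(r)$. Its members, with copies regarded as distinct, are called \emph{strands}. A \emph{flow} is a function $d$ from sites to nonnegative integers such that $d(v)=\sum_{e\in\In(v)}d(e)=\sum_{e\in\Out(v)}d(e)$. We denote by $\cF(d)$ the set of fillings with $d(s)$ strands through each site $s$.

A \emph{contact} of two strands is a connected component of the intersection of their routes. Their pasts compare in the same way at all sites of a contact, and so do their futures. If the contact contains no outer edge, both comparisons are strict. The contact is then a \emph{nesting} if the strand with the smaller past has the smaller future, and a \emph{crossing} otherwise. Let $\nest_2(F)$ and $\cros_2(F)$ be the total numbers of nestings and crossings. Two strands may contribute several of each.

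Give every nesting an independent uniform label in $K$. For a site $s$, let $N_s$ be the matrix indexed by the strands through $s$ in which the $(a,b)$ entry is the label of the contact of $a$ and $b$ at $s$ if $a$ has a strictly smaller past and a strictly smaller future than $b$, and is $0$ otherwise. Define $X_s$ in the same way from the crossings, with $a$ having the smaller past and the larger future. These matrices are nilpotent, and they vanish on outer edges. Accordingly, a family $\bla=(\la^s)$ of partitions indexed by the sites is \emph{admissible} for $d$ if $|\la^s|=d(s)$ for all $s$ and $\la^e=(1^{d(e)})$ for all outer edges $e$.

We follow Macdonald's notation~\cite{Mac}. Put $(q)_m=(1-q)\cdots(1-q^m)$ and
\[
(q)_F=\prod_r (q)_{F(r)},\qquad b_\la=\prod_{i\ge1}(q)_{\la'_i-\la'_{i+1}},
\]
where $\la'$ is the conjugate of $\la$. The structure constants of the Hall--Littlewood functions with parameter $q$ are defined by
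\[
P_{\mu^1}\cdots P_{\mu^m}=\sum_\la f^\la_{\mu^1,\dots,\mu^m}\,P_\la .
\]
They are polynomials in $q$, symmetric in the $\mu^i$, and at $q=0$ they are the Littlewood--Richardson numbers $c^\la_{\mu^1,\dots,\mu^m}$. As a subscript, $\In(v)$ stands for the list $(\la^e)_{e\in\In(v)}$, and likewise for $\Out(v)$. Set
\[
W(\bla)=\prod_v\frac{f^{\la^v}_{\In(v)}\,f^{\la^v}_{\Out(v)}}{b_{\la^v}}\ \prod_{e\text{ inner}}b_{\la^e}.
\]

\begin{thm}\label{thm:main}
For every framed network, every flow $d$ and every admissible family $\bla$,
\begin{equation}\label{eq:main}
\sum_{F\in\cF(d)}\frac{\PP(\type N_s=\la^s\text{ for all }s)}{(q)_F}=W(\bla).
\end{equation}
In particular the sum does not depend on the framing, and it is unchanged when the matrices $N_s$ are replaced by the matrices $X_s$.
\end{thm}

The last assertion holds because reversing the order on every $\Out(v)$ exchanges crossings and nestings. If every source, or every sink, carries at most one strand, then the weight $1/(q)_F$ is constant on $\cF(d)$.

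The two theories of the introduction are two degenerations of \eqref{eq:main}. The first comes from the zero matrices. Let $[m]_{p,q}=(p^m-q^m)/(p-q)$ and $[m]_{p,q}!=[1]_{p,q}\cdots[m]_{p,q}$.

\begin{cor}\label{cor:two}
With $p$ and $q$ indeterminates,
\begin{equation}\label{eq:two}
\sum_{F\in\cF(d)}\frac{p^{\cros_2(F)}q^{\nest_2(F)}}{\prod_r[F(r)]_{p,q}!}
=\frac{\prod_v[d(v)]_{p,q}!}{\prod_e[d(e)]_{p,q}!},
\end{equation}
where $e$ runs over all edges.
\end{cor}

The second comes from large fields. The \emph{nesting shape} of $F$ at $s$ is the partition $\la$ such that $\la_1+\dots+\la_k$ is the largest size of a union of $k$ sets of strands through $s$, each set being pairwise nesting at $s$. The \emph{crossing shape} is defined similarly.

\begin{cor}\label{cor:long}
For admissible $\bla$, the number of $F\in\cF(d)$ with nesting shape $\la^s$ at every site $s$ is
\[
\prod_v c^{\la^v}_{\In(v)}\,c^{\la^v}_{\Out(v)},
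\]
and the same holds for crossing shapes. If $d(e)\le1$ for all outer edges, the family of crossing shapes and the family of nesting shapes have a symmetric joint distribution over $\cF(d)$.
\end{cor}

Our last main result concerns a fixed field and large matchings. For a labeled set partition, let $\nu_{\rm cr}$ and $\nu_{\rm ne}$ be the sizes of the largest Jordan blocks among the $X_t$ and among the $N_t$. Let $F_{\rm GOE}$ be the Tracy--Widom distribution function of the Gaussian orthogonal ensemble.

\begin{thm}\label{thm:TW}
Fix $K$, take a uniformly random matching of $[2n]$, and put $z=\sqrt{2n(1-q)}$. For $\nu=\nu_{\rm cr}$ or $\nu=\nu_{\rm ne}$ and every real $\sigma$,
\[
\lim_{n\to\infty}\PP\Bigl(\nu\le z+\tfrac12\,\sigma z^{1/3}\Bigr)=F_{\rm GOE}(\sigma).
\]
\end{thm}

Setting $q=0$ in this statement gives the law found in \cite{BaRa} for the largest nesting. Over the field with two elements, $\nu$ is close to $\sqrt n$ instead of $\sqrt{2n}$.

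Section~3 specializes Theorem~\ref{thm:main} to moon polyominoes and deduces Theorem~\ref{thm:partitions}. Theorem~\ref{thm:main} and its corollaries are proved in Section~4, and Theorem~\ref{thm:TW} in Section~5. Section~6 treats arbitrary $01$-fillings and shows that a natural strengthening of Theorem~\ref{thm:partitions} fails.

Before that, here is a small example. Take one inner vertex with three incoming and three outgoing edges, each carrying one strand. The fillings are the six permutations of $[3]$, and the nestings are their increasing pairs. Only $123$ can have type $(3)$, and it does so with probability $(1-q)^2$. The type is $(1,1,1)$ with probability $q^{\nest_2(F)}$. The probabilities of the types $(3)$, $(2,1)$, $(1,1,1)$ therefore sum over $F$ to
\[
(1-q)^2,\qquad (1-q)(2+q)^2,\qquad (1+q)(1+q+q^2).
\]
These are the values of $(1-q)^3(f^\la_{(1),(1),(1)})^2/b_\la$, since
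\[
P_{(1)}^3=P_{(3)}+(2+q)P_{(2,1)}+(1+q)(1+q+q^2)P_{(1,1,1)}.
\]

\section{Symmetry of Jordan types in moon polyominoes\\ and set partitions}

A \emph{moon polyomino} $M$ is a polyomino whose rows and columns are intervals, and whose columns, viewed as sets of row indices, are totally ordered by inclusion. A filling puts a nonnegative integer in each cell, which we read as that many $1$'s. Two $1$'s in different rows and different columns, whose bounding rectangle lies in $M$, form an \emph{ascent} if one is north-east of the other, and a \emph{descent} otherwise.

Let $I_1\supsetneq\dots\supsetneq I_m$ be the distinct sets of row indices of the columns, and let $J_t$ be the interval of columns containing $I_t$. The rectangles $R_t=I_t\times J_t$ are the maximal rectangles of $M$. Indeed, a rectangle in $M$ lies in the $R_t$ given by its shortest column.

Define a framed network $G(M)$ as follows.
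\begin{itemize}
\item The inner vertices form a path $R_1\to R_2\to\dots\to R_m$.
\item Each column is a source, joined to the first $R_t$ that meets it.
\item Each row is a sink, joined to the last $R_t$ that meets it.
\item The edges entering $R_t$ stand for the interval $J_{t-1}$ and the single columns of $J_t\setminus J_{t-1}$. Order them from left to right.
\item The edges leaving $R_t$ stand for the interval $I_{t+1}$ and the single rows of $I_t\setminus I_{t+1}$. Order them from bottom to top.
\end{itemize}
Here $J_0$ and $I_{m+1}$ are empty and correspond to no edge.

There is a route from a column to a row exactly when they meet in $M$, so the routes are the cells. The routes through the vertex $R_t$ are the cells of $R_t$, and those through the next inner edge are the cells of $R_t\cap R_{t+1}$. Pasts are ordered from left to right and futures from bottom to top. Two routes have at most one contact, and they have one exactly when the two cells lie in a common $R_t$. Hence nestings are ascents and crossings are descents.

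Write a random label on every ascent, and let $N_R$ be the matrix of the labels inside a rectangle $R$. Theorem~\ref{thm:main} becomes the following statement.

\begin{cor}\label{cor:moon}
Fix the row and column sums, and give each filling $F$ of $M$ the weight $1/(q)_F$. The weighted joint distribution of the types of the matrices $N_{R_t}$ and $N_{R_t\cap R_{t+1}}$ is given by $W$. It is unchanged if ascents are replaced by descents. It is also unchanged if the rows and columns of $M$ are permuted, together with their sums, so as to form another moon polyomino.
\end{cor}

For the last assertion, observe that such a permutation changes only the framing of $G(M)$.

Suppose that all column sums are at most $1$. Then the right side of \eqref{eq:two} is a product of one $p,q$-multinomial coefficient for each $R_t$, and so of one $p,q$-binomial coefficient for each row. This is Kasraoui's formula \cite[Theorem 2.2]{Ka}. For arbitrary sums, Corollary~\ref{cor:long} gives Rubey's theorem~\cite{Ru} that the number of fillings with prescribed shapes on the maximal rectangles is invariant under these permutations.

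Finally, let $M$ be the triangle with one cell in column $i$ and row $j$ for all $1\le i<j\le n$, the rows being numbered from the top. Its maximal rectangles are $R_t=\{(i,j):i\le t<j\}$. The partitions in $\cP_n(S,T)$ are the fillings whose column sums and row sums are the indicator functions of $S$ and $T$. They all have the same weight. Their $2$-nestings are the ascents and their $2$-crossings are the descents. Thus Corollary~\ref{cor:moon} proves Theorem~\ref{thm:partitions}, and Corollaries~\ref{cor:two} and~\ref{cor:long} give \eqref{eq:KZ} and \eqref{eq:CDDSY}.

\section{Proof of Theorem~\ref{thm:main}}

We fix a framed network and a flow $d$. All fillings in $\cF(d)$ have the same number of strands, which we denote by $|d|$. A route has one more inner vertex than inner edges, so
\begin{equation}\label{eq:size}
|d|=\sum_v d(v)-\sum_{e\text{ inner}}d(e).
\end{equation}

\subsection{Preliminaries}

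Let $x$ be a nilpotent operator of type $\la$ on a vector space $V$ over $K$. Let $a_\la$ be the number of invertible operators commuting with $x$. Let $g^\la_{\mu^1,\dots,\mu^m}$ be the number of chains $0=A_0\subseteq\dots\subseteq A_m=V$ of $x$-stable subspaces such that $x$ has type $\mu^i$ on $A_i/A_{i-1}$. With $n(\la)=\sum_i\binom{\la'_i}{2}$, we have \cite[II.1, III.3]{Mac}
\begin{equation}\label{eq:hall}
a_\la=q^{-|\la|-2n(\la)}\,b_\la,\qquad
g^\la_{\mu^1,\dots,\mu^m}=q^{\sum_i n(\mu^i)-n(\la)}f^\la_{\mu^1,\dots,\mu^m}.
\end{equation}
We also use the Pieri rule \cite[III (3.2)]{Mac}: for $|\la|=|\mu|+m$,
\begin{equation}\label{eq:pieri}
f^\la_{\mu,(1^m)}=\prod_{i\ge1}\genfrac{[}{]}{0pt}{}{\la'_i-\la'_{i+1}}{\la'_i-\mu'_i}_q .
\end{equation}

It is convenient to enlarge the space of labels. Let $E(F)$ be the vector space over $K$ with one coordinate for each triple $(a,b,\gamma)$, where $a$ and $b$ are strands, possibly equal, and $\gamma$ is a contact of $a$ and $b$ along which the past and the future of $a$ are \emph{weakly} smaller than those of $b$. An element $x\in E(F)$ gives a matrix $x_s$ at each site. Its $(a,b)$ entry is the coordinate $(a,b,\gamma)$ with $s\in\gamma$ if there is one, and $0$ otherwise. We shall prove the following extension of \eqref{eq:main}, in which the partitions on the outer edges are arbitrary.

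\begin{thm}\label{thm:weak}
Let $x$ be uniformly distributed on $E(F)$. For every family $\bla$ with $|\la^s|=d(s)$,
\[
\sum_{F\in\cF(d)}\frac{\PP(x_s\text{ is nilpotent of type }\la^s\text{ for all }s)}{(q)_F}
=q^{\,|d|+\sum_{e\text{ outer}}n(\la^e)}\,W(\bla).
\]
\end{thm}

\subsection{A correspondence between fillings and systems of flags}

A \emph{system} consists of a vector space $V_s$ of dimension $d(s)$ for every site, and of the following data at every inner vertex $v$:
\begin{itemize}
\item a chain $0=A_0\subseteq A_1\subseteq\dots\subseteq A_{|\In(v)|}=V_v$, with an isomorphism from $A_i/A_{i-1}$ onto the space of the $i$-th incoming edge for each $i$;
\item a chain $0=B_0\subseteq B_1\subseteq\dots\subseteq B_{|\Out(v)|}=V_v$, with an isomorphism from $B_j/B_{j-1}$ onto the space of the $j$-th outgoing edge for each $j$.
\end{itemize}
A morphism of systems is a family of linear maps, one for each site, which respect the chains and commute with these isomorphisms.

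A filling $F$ defines a system $V(F)$. The strands through $s$ form a basis of $V_s$. The subspace $A_i$ is spanned by the strands that enter $v$ by one of the first $i$ edges, and $B_j$ by those that leave by one of the first $j$ edges. The isomorphisms send each strand to itself.

\begin{lem}\label{lem:systems}
Every system is isomorphic to $V(F)$ for exactly one $F\in\cF(d)$. The endomorphisms of $V(F)$ are the families $(x_s)$ with $x\in E(F)$, and the number of automorphisms is $|E(F)|\,(q)_F$.
\end{lem}

The lemma is an instance of the theory of string modules and their maps~\cite{CB}; for the link between framings and gentle algebras, see \cite{vB}. We give a direct proof.

\begin{proof}
For each site $s$ and each future $\beta$ at $s$, define a subspace $B^s_\beta\subseteq V_s$, working backwards from the sinks.
\begin{itemize}
\item If $e$ ends in a sink, then $B^e_\beta=V_e$.
\item If $\beta$ leaves $v$ by the $j$-th edge $e$, then $B^v_\beta$ is the preimage of $B^e_\beta$ in $B_j$.
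\item If $e$ is the $i$-th edge entering $v$, then $B^e_\beta$ is the image of $A_i\cap B^v_\beta$.
\end{itemize}
By induction, these subspaces increase with $\beta$ and the last one is $V_s$. Every $B_j$ with $j\ge1$ is one of the $B^v_\beta$, and
\begin{equation}\label{eq:dim}
\dim B^v_\beta=\sum_{e\in\In(v)}\dim B^e_\beta .
\end{equation}
In the same way, working forwards from the sources, we define subspaces $A^s_\alpha$ indexed by the pasts. Morphisms respect all these subspaces. In $V(F)$, the space $B^s_\beta$ is spanned by the strands with future at most $\beta$, and $A^s_\alpha$ by those with past at most $\alpha$. The dimensions of the $B^e_\beta$ on the source edges therefore determine $F$, which proves uniqueness.

For existence, call a basis of $V_s$ \emph{good} if its vectors are marked with routes through $s$ so that each $B^s_\beta$ is spanned by the vectors with future at most $\beta$. On a source edge a good basis exists, since we only need a basis adapted to one chain. Choose one on every source edge, and let $F$ be the multiset of the marks.

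Now treat the inner vertices in an order compatible with the edges, so that good bases are already chosen on the edges entering $v$. Lift each basis vector of the $i$-th incoming edge, with future $\beta$, to a vector of $A_i\cap B^v_\beta$, and keep its mark. The lifts form a basis of $V_v$ adapted to the chain $(A_i)$, and this basis is good by \eqref{eq:dim}. It is therefore adapted to the chain $(B_j)$ as well. The vectors whose routes leave by the $j$-th edge project to a good basis on that edge. When all vertices have been treated, the bases define an isomorphism with $V(F)$.

An endomorphism $(x_s)$ of $V(F)$ preserves every $A^s_\alpha$ and $B^s_\beta$. So the $(a,b)$ entry of $x_s$ vanishes unless the past and the future of $a$ are weakly smaller than those of $b$. A family of matrices with this vanishing property preserves the chains at every vertex. It is an endomorphism exactly when, for every edge $e$ incident with a vertex $v$, the matrix $x_e$ is the submatrix of $x_v$ on the strands through $e$. This says that each entry is constant along a contact, that is, that the family comes from $E(F)$.

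Finally, each $x_s$ is block triangular, with one diagonal block for each route through $s$. The block of a route $r$ is an arbitrary square matrix of size $F(r)$, and it is the same at all sites of $r$. It is invertible with probability $(q)_{F(r)}$, independently of the other blocks. This gives the number of automorphisms.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:weak} and of \eqref{eq:main}}

Put $V_s=K^{d(s)}$ and $\Gamma=\prod_s GL(V_s)$. We count in two ways the set $\Omega$ of pairs made of a system on these spaces and an endomorphism $(x_s)$ of it such that each $x_s$ is nilpotent of type $\la^s$.

Choose the system first. The orbits of $\Gamma$ on systems are the isomorphism classes, and the stabilizers are the automorphism groups. By Lemma~\ref{lem:systems}, $|\Omega|/|\Gamma|$ is the sum in Theorem~\ref{thm:weak}.

Now choose the matrices first. There are $|GL(V_s)|/a_{\la^s}$ choices for $x_s$. At a vertex $v$ there are then $g^{\la^v}_{\In(v)}$ choices for the chain $(A_i)$ and $g^{\la^v}_{\Out(v)}$ choices for the chain $(B_j)$. For each edge $e$ incident with $v$, there are $a_{\la^e}$ isomorphisms that carry the operator induced by $x_v$ to $x_e$. An inner edge is incident with two inner vertices and an outer edge with one. Hence
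\[
\frac{|\Omega|}{|\Gamma|}=\prod_v\frac{g^{\la^v}_{\In(v)}\,g^{\la^v}_{\Out(v)}}{a_{\la^v}}\prod_{e\text{ inner}}a_{\la^e}.
\]
By \eqref{eq:hall}, this is $W(\bla)$ times $q$ to the power
\[
\sum_v\Bigl(d(v)+\sum_{e\in\In(v)\cup\Out(v)}n(\la^e)\Bigr)-\sum_{e\text{ inner}}\bigl(d(e)+2n(\la^e)\bigr).
\]
By \eqref{eq:size}, this exponent equals $|d|+\sum_{e\text{ outer}}n(\la^e)$. Theorem~\ref{thm:weak} is proved.

Suppose now that $\bla$ is admissible. The conditions on the outer edges say that every coordinate $(a,b,\gamma)$ for which $\gamma$ contains an outer edge is zero. Let us count these coordinates. A single strand gives one. Two strands on the same route give two, and they share two outer edges. Two strands on different routes give one for each outer edge that they share. The total is
\[
|d|+\sum_{e\text{ outer}}\binom{d(e)}2=|d|+\sum_{e\text{ outer}}n(\la^e).
\]
The probability that they all vanish thus cancels the power of $q$ in Theorem~\ref{thm:weak}. The remaining coordinates are the labels of the nestings, and \eqref{eq:main} follows. \qed

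\subsection{Proof of the corollaries}

\begin{proof}[Proof of Corollary~\ref{cor:two}]
Take $\la^s=(1^{d(s)})$ for all $s$. The probability in \eqref{eq:main} is $q^{\nest_2(F)}$. By \eqref{eq:pieri} the structure constants are $q$-multinomial coefficients, so $W(\bla)=\prod_v(q)_{d(v)}/\prod_e(q)_{d(e)}$. Multiplying by $(1-q)^{|d|}$ gives \eqref{eq:two} at $p=1$ for infinitely many values of $q$, and hence identically in $q$.

To restore $p$, subtract the number of edges of a contact from its number of inner vertices. The result is $1$, $0$ or $-1$ according as the contact contains zero, one or two outer edges. Summing over all contacts of pairs of distinct strands gives
\[
\cros_2(F)+\nest_2(F)-\sum_r\binom{F(r)}2=\sum_v\binom{d(v)}2-\sum_e\binom{d(e)}2 .
\]
So both sides of \eqref{eq:two} are homogeneous in $(p,q)$ of the same degree.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:long}]
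Having a strictly smaller past and a strictly smaller future is a partial order on the strands through $s$. The theorem of Gansner and Saks \cite[Theorem 6.1]{BrFo} states that if the labels are independent transcendentals over $\mathbb Q$, then the first $k$ parts of the type of $N_s$ add up to the largest size of a union of $k$ chains. In other words, the generic type is the nesting shape.

The type is determined by the vanishing of minors of the powers of $N_s$, and these minors are integer polynomials in the labels. A nonzero integer polynomial vanishes at a random point over a prime field $K$ with probability tending to $0$ as $|K|\to\infty$. So the count follows by letting $q\to0$ through prime fields in \eqref{eq:main}, for $N_s$ and for $X_s$.

If $d(e)\le1$ on the outer edges, the strands through a site have distinct pasts and distinct futures, so they form a permutation. By Greene's theorem~\cite{Gr}, the crossing shape is then the conjugate of the nesting shape. Conjugating all the partitions preserves admissibility and the Littlewood--Richardson numbers, which gives the symmetry.
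\end{proof}

\section{Proof of Theorem~\ref{thm:TW}}

By Theorem~\ref{thm:partitions} we may take $\nu=\nu_{\rm ne}$. We write $\EE_k$ for the expectation with respect to Haar measure on the compact symplectic group of $2k\times2k$ matrices $U$, and $p_m=\tr U^m$. These traces are real and $|p_m|\le2k$.

\subsection{Reduction to an integral}

Apply Corollary~\ref{cor:moon} to the matchings of $[2n]$ with a given set of left endpoints. Let $\la^t$ be the type on $R_t$, with $\la^0=\la^{2n}=\emptyset$. The type on $R_{t-1}\cap R_t$ is $\la^{t-1}$ if $t$ is a left endpoint, and $\la^t$ if $t$ is a right endpoint. Therefore $W$ is a product over $t\in[2n]$, whose factors in these two cases are
\[
f^{\la^t}_{\la^{t-1},(1)}\,\frac{b_{\la^{t-1}}}{b_{\la^t}}
\qquad\text{and}\qquad f^{\la^{t-1}}_{\la^t,(1)} .
\]
Let $\ell$ be the conjugate of $\la^{t-1}$, with $\ell_0=\infty$, and let $e_j$ be the $j$-th unit vector. By \eqref{eq:pieri}, $(1-q)$ times the factor equals
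\begin{equation}\label{eq:steps}
1-q^{\ell_{j-1}-\ell_j}\ \text{ for }\ \ell\to\ell+e_j,\qquad
1-q^{\ell_j-\ell_{j+1}}\ \text{ for }\ \ell\to\ell-e_j .
\end{equation}
Let $Z_{n,k}$ be the total weight of the walks of length $2n$ from $\emptyset$ to $\emptyset$ on partitions with at most $k$ parts, with the step weights \eqref{eq:steps}. Since $(q)_F=(1-q)^n$, summing over the sets of left endpoints gives
\begin{equation}\label{eq:walks}
\PP(\nu\le k)=\frac{Z_{n,k}}{(1-q)^n\,(2n-1)!!}.
\end{equation}

The weights \eqref{eq:steps} are those of a known Pieri rule (\cite{DiEm}; see also \cite{Nt}). Let $H_\ell(u_1,\dots,u_k)$ be the Macdonald--Koornwinder polynomials with all parameters other than $q$ equal to $0$. They are indexed by the partitions with at most $k$ parts, and $H_\emptyset=1$. They are orthogonal on the unit torus for the weight
\[
\Delta(u)=\prod_{\alpha}\prod_{j\ge0}(1-q^ju^\alpha),
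\]
where $\alpha$ runs over the roots $\pm e_a\pm e_b$ ($a<b$) and $\pm2e_a$. They satisfy
\[
\sum_{j=1}^k(u_j+u_j^{-1})\,H_\ell=\sum_{j=1}^k(1-q^{\ell_{j-1}-\ell_j})H_{\ell+e_j}+\sum_{j=1}^k(1-q^{\ell_j-\ell_{j+1}})H_{\ell-e_j}.
\]
It follows that $Z_{n,k}$ is the mean of $\bigl(\sum_j(u_j+u_j^{-1})\bigr)^{2n}$ for the normalized weight $\Delta$.

The factors of $\Delta$ with $j=0$ form the Weyl density of the symplectic group. In the other factors, expand the logarithm and use $\sum_\alpha u^{m\alpha}=\frac12(p_m^2+p_{2m})-k$. With $c_m=q^m/(m(1-q^m))$, we obtain
\begin{equation}\label{eq:integral}
Z_{n,k}=\frac{\EE_k\bigl[p_1^{2n}e^{-c_1p_1^2/2}\,w\bigr]}{\EE_k\bigl[e^{-c_1p_1^2/2}\,w\bigr]},\qquad
w=\exp\Bigl(-\frac12\sum_{m\ge2}c_mp_m^2-\frac12\sum_{m\ge1}c_mp_{2m}\Bigr).
\end{equation}

\subsection{Two limits}

Call a complex sequence $t=(t_m)_{m\ge1}$ \emph{small} if $t_m=O(\rho^m)$ for some $\rho<1$. For such a sequence put
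\[
\Phi(t)=\exp\sum_{m\ge1}\Bigl(\frac{m\,t_m^2}2-t_{2m}\Bigr),\qquad
\varphi_t(u)=\exp\sum_{m\ge1}(-1)^{m-1}t_m(u^m-u^{-m}).
\]
If $\psi_r$ is the coefficient of $u^r$ in $\varphi_t$, then
\begin{equation}\label{eq:BE}
\EE_k\exp\sum_m t_mp_m=\Phi(t)\,\det\bigl(\delta_{ij}-\psi_{i+j}\bigr)_{i,j>k},
\end{equation}
where the matrix $(\psi_{i+j})$ is of trace class. Indeed, by Weyl's integration formula the left side is $\det(a_{i-j}-a_{i+j+2})_{0\le i,j<k}$, where $\sum_r a_ru^r=\exp\sum_m t_m(u^m+u^{-m})$. So \eqref{eq:BE} is the identity of Basor and Ehrhardt \cite[Propositions 3.3 and 4.1, case III]{BaEh}, with their matrix conjugated by $\operatorname{diag}((-1)^i)$. We also use the formula of Ferrari and Spohn~\cite{FeSp}: $F_{\rm GOE}(\sigma)=\det(I-B_\sigma)$, where $B_\sigma$ is the operator on $L^2(0,\infty)$ with kernel $\Ai(\sigma+x+y)$.

We consider two regimes, and attach a constant $L$ to each:
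\begin{itemize}
\item[(a)] $z=0$ and $k\to\infty$, with $L=1$;
\item[(b)] $z\to\infty$ and $(2k-2z)/z^{1/3}\to\sigma$, with $L=F_{\rm GOE}(\sigma)$.
\end{itemize}

\begin{lem}\label{lem:linear}
In both regimes, for every small sequence $t$,
\[
\EE_k\exp\Bigl(zp_1-\frac{z^2}2+t_1(p_1-z)+\sum_{m\ge2}t_mp_m\Bigr)\longrightarrow L\,\Phi(t).
\]
\end{lem}

\begin{proof}
Apply \eqref{eq:BE} with $t_1+z$ in place of $t_1$. The expectation in the lemma equals $\Phi(t)\det(\delta_{ij}-\psi_{i+j})_{i,j>k}$, where $\psi_r$ is now the coefficient of $u^r$ in $e^{z(u-1/u)}\varphi_t(u)$. In regime (a) the matrix is fixed and of trace class, so the determinant tends to $1$.

In regime (b), put $\eps=z^{-1/3}$ and write $r=2z+x/\eps$. The function $\varphi_t$ is analytic near the unit circle, and $\varphi_t(1)=1$. For large $z$, Cauchy's formula on the circle $u=e^{\eps\zeta}$, $\zeta=1+i\tau$, gives
\[
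\frac{\psi_r}\eps=\frac1{2\pi}\int_{-\pi/\eps}^{\pi/\eps}\exp\bigl(2z(\sinh\eps\zeta-\eps\zeta)-x\zeta\bigr)\,\varphi_t(e^{\eps\zeta})\,d\tau .
\]
The exponent tends to $\zeta^3/3-x\zeta$. Its real part is
\[
2z(\sinh\eps\,\cos\eps\tau-\eps)-x\le O(1)-4\tau^2/\pi^2-x .
\]
Hence $\psi_r/\eps=O(e^{-x})$ uniformly in $r$, and $\psi_r/\eps-\Ai(x)\to0$ uniformly for bounded $x$.

Put $i=k+\lceil x/\eps\rceil$ and $j=k+\lceil y/\eps\rceil$. Our determinant is the Fredholm determinant on $L^2(0,\infty)$ of the step kernel $\psi_{i+j}/\eps$. This kernel is $O(e^{-x-y})$ and converges pointwise to $\Ai(\sigma+x+y)$. By Hadamard's inequality, dominated convergence applies to the Fredholm series, and the limit is $F_{\rm GOE}(\sigma)$.
\end{proof}

Define a finite positive measure on $\mathbb R$ by
\[
\mu_{k,z}(A)=\EE_k\bigl[e^{zp_1-z^2/2}\,w\,\mathbf 1_{\{p_1-z\in A\}}\bigr].
\]

\begin{lem}\label{lem:weak}
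There is a constant $C>0$, depending only on $q$, such that in both regimes $\mu_{k,z}$ converges weakly to $CL$ times the standard normal distribution.
\end{lem}

\begin{proof}
We linearize the squares in $w$ by Gaussian integration, a device that is combined with Fredholm determinants for unitary matrix models in \cite{Mu}. Let $\xi_2,\xi_3,\dots$ be independent standard normal variables, and let $\theta$ be real. Put
\[
t_1=i\theta,\qquad t_m=i\sqrt{c_m}\,\xi_m-\tfrac12c_{m/2}\quad(m\ge2),
\]
where $c_{m/2}=0$ for odd $m$. Then $t$ is almost surely small, and $w=\EE_\xi\exp\sum_{m\ge2}t_mp_m$. So the Fourier transform of $\mu_{k,z}$ at $\theta$ is the average over $\xi$ of the expectation in Lemma~\ref{lem:linear}.

The traces are real, so the modulus of that expectation is at most its value at $\theta=0$, $\xi=0$. This value converges, and is therefore bounded. By dominated convergence, the Fourier transform tends to
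\[
L\,\EE_\xi\Phi(t)=CL\,e^{-\theta^2/2},\qquad C=\EE_\xi\Phi(0,t_2,t_3,\dots).
\]
The constant $C$ is a product over $m\ge2$ of one-dimensional integrals. Each is a positive multiple of a value of the Fourier transform of a centered Gaussian, so it is positive, and each is $1+O(q^{m/2})$. Thus $C>0$, and L\'evy's continuity theorem finishes the proof.
\end{proof}

\subsection{End of the proof}

Take $z=\sqrt{2n(1-q)}$ and $k=\lfloor z+\frac12\sigma z^{1/3}\rfloor$. Since $1+c_1=1/(1-q)$, we have $(1+c_1)z^2=2n$. By regime (a), the denominator in \eqref{eq:integral} is
\[
\int e^{-c_1y^2/2}\,d\mu_{k,0}(y)\longrightarrow\frac{C}{\sqrt{1+c_1}}.
\]
The map $U\mapsto-U$ preserves Haar measure and $w$, and changes the sign of $p_1$. So the numerator is twice the contribution of $p_1>0$. Writing $p_1=z+y$, we find that it equals $2z^{2n}e^{-n}\int h_n\,d\mu_{k,z}$, where
\[
h_n(y)=\exp\Bigl(2n\Bigl(\log\Bigl(1+\frac yz\Bigr)-\frac yz\Bigr)-\frac{c_1y^2}2\Bigr)\quad\text{for }y>-z,
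\]
and $h_n(y)=0$ otherwise. We have $0\le h_n\le1$, and $h_n(y)\to e^{-(1+2c_1)y^2/2}$ uniformly on compact sets. By regime (b),
\[
\int h_n\,d\mu_{k,z}\longrightarrow\frac{C\,F_{\rm GOE}(\sigma)}{\sqrt{2(1+c_1)}}.
\]
Therefore $Z_{n,k}=\sqrt2\,z^{2n}e^{-n}(F_{\rm GOE}(\sigma)+o(1))$. By Stirling's formula, $(1-q)^n(2n-1)!!\sim\sqrt2\,z^{2n}e^{-n}$, and Theorem~\ref{thm:TW} follows from \eqref{eq:walks}. \qed

\section{Concluding remarks}

Kasraoui~\cite[Proposition 6.1]{Ka} showed that ascents and descents are not equidistributed over arbitrary $01$-fillings. For Jordan types, a symmetry does survive on these fillings, with no weights, if we also label the pairs in a column. Given a $01$-filling, put independent uniform labels on the ascents and on the pairs of $1$'s in the same column, and condition the labels of consecutive $1$'s in a column to be nonzero. For a rectangle $R$, let $Y_R$ be the matrix on the $1$'s of $R$ whose $(a,b)$ entry is the label of the pair when $b$ is strictly above and weakly to the right of $a$, and is $0$ otherwise.

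\begin{prop}
Take a uniformly random $01$-filling of a moon polyomino with prescribed row and column sums. The joint distribution of the types of the $Y_{R_t}$ is invariant under the permutations of rows and columns in Corollary~\ref{cor:moon}. In particular it is invariant under the reflection in a horizontal line, which exchanges ascents and descents.
\end{prop}

\begin{proof}
Apply Theorem~\ref{thm:weak} with $\la^e=(1^{d(e)})$ on the rows and $\la^e=(d(e))$ on the columns. The condition on the rows kills all coordinates whose two strands lie in one row. The matrix of a column is then strictly triangular. It is a single Jordan block exactly when the entries joining consecutive strands are nonzero, which is impossible if a cell holds two strands. So only $01$-fillings contribute. For these, both $(q)_F$ and the probability of the conditions on rows and columns depend only on the prescribed sums. Given these conditions, the matrices $x_{R_t}$ are distributed as the $Y_{R_t}$. The distribution of the types at all sites is therefore proportional to $W(\bla)$, which does not depend on the framing.
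\end{proof}

Although Theorem~\ref{thm:main} implies the joint symmetries \eqref{eq:KZ} and \eqref{eq:CDDSY}, the equidistribution in Theorem~\ref{thm:partitions} cannot itself be improved to a joint symmetry. The obstruction is a variant of the example in \cite{RuSt}.

\begin{prop}
Let $S=\{1,2,3,5,7\}$ and $T=\{4,6,8,9,10\}$. If $K$ is large enough, the distribution of $(\nu_{\rm cr},\nu_{\rm ne})$ over $\cP_{10}(S,T)$ is not symmetric.
\end{prop}

\begin{proof}
The matching $\{(1,9),(2,10),(3,4),(5,6),(7,8)\}$ has one $2$-crossing and no $3$-nesting. So $\PP(\nu_{\rm cr}=1,\ \nu_{\rm ne}\le2)$ is at least a constant times $q$. We show that $\PP(\nu_{\rm ne}=1,\ \nu_{\rm cr}\le2)=O(q^2)$. The matchings with $\nest_2\ge2$ clearly contribute $O(q^2)$.

A matching with $\nest_2=1$ has a $3$-crossing. To see this, note that each of $R_3$ and $R_7$ contains three arcs. If there were no $3$-crossing, the nested pair would lie in both. The arc ending at $6$ would then be $(5,6)$, which gives further nestings. A $3$-crossing makes some entry of some $X_t^2$ a product of two labels, so these matchings also contribute $O(q^2)$.

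The nonnesting matching has arcs $a=(1,4)$, $b=(2,6)$, $c=(3,8)$, $d=(5,9)$ and $e=(7,10)$. For it, $\nu_{\rm cr}\le2$ forces the labels to satisfy $x_{ab}x_{bc}=x_{cd}x_{de}=0$, which has probability $O(q^2)$.
\end{proof}

We leave two problems open. The first is to find an explicit bijection on labeled set partitions that proves Theorem~\ref{thm:partitions}. The second is to find a statistic on fillings whose distribution is given by \eqref{eq:main} with Macdonald polynomials in place of Hall--Littlewood functions.

\begin{thebibliography}{99}
\small

\bibitem{BaRa} J. Baik and E. M. Rains, The asymptotics of monotone subsequences of involutions, Duke Math. J. 109 (2001), 205--281.

\bibitem{BaEh} E. L. Basor and T. Ehrhardt, Determinant computations for some classes of Toeplitz--Hankel matrices, Oper. Matrices 3 (2009), 167--186; arXiv:0804.3073.

\bibitem{vB} M. von Bell, B. Braun, K. Bruegge, D. Hanely, Z. Peterson, K. Serhiyenko and M. Yip, Triangulations of flow polytopes, ample framings, and gentle algebras, arXiv:2203.01896.

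\bibitem{BGW} A. Borodin, V. Gorin and M. Wheeler, Shift-invariance for vertex models and polymers, Proc. London Math. Soc. 124 (2022), 182--299.

\bibitem{BrFo} T. Britz and S. Fomin, Finite posets and Ferrers shapes, Adv. Math. 158 (2001), 86--127.

\bibitem{CDDSY} W. Y. C. Chen, E. Y. P. Deng, R. R. X. Du, R. P. Stanley and C. H. Yan, Crossings and nestings of matchings and partitions, Trans. Amer. Math. Soc. 359 (2007), 1555--1575.

\bibitem{CB} W. W. Crawley-Boevey, Maps between representations of zero-relation algebras, J. Algebra 126 (1989), 259--263.

\bibitem{DKK} V. I. Danilov, A. V. Karzanov and G. A. Koshevoy, Coherent fans in the space of flows in framed graphs, Proceedings of FPSAC 2012, DMTCS Proc. AR, 481--490.

\bibitem{Da} D. Dauvergne, Hidden invariance of last passage percolation and directed polymers, Ann. Probab. 50 (2022), 18--60.

\bibitem{De} B. Dequ\^ene, An extended generalization of RSK correspondence via $A$ type quiver representations, preprint, 2024.

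\bibitem{DiEm} J. F. van Diejen and E. Emsiz, Integrable boundary interactions for Ruijsenaars' difference Toda chain, Comm. Math. Phys. 337 (2015), 171--189.

\bibitem{FeSp} P. L. Ferrari and H. Spohn, A determinantal formula for the GOE Tracy--Widom distribution, J. Phys. A 38 (2005), L557--L561.

\bibitem{Ga} P. Galashin, Symmetries of stochastic colored vertex models, Ann. Probab. 49 (2021), 2175--2219.

\bibitem{GPT} A. Garver, R. Patrias and H. Thomas, Minuscule reverse plane partitions via quiver representations, Selecta Math. 29 (2023), Paper 37.

\bibitem{Gr} C. Greene, An extension of Schensted's theorem, Adv. Math. 14 (1974), 254--265.

\bibitem{Hua} J. Hua, Counting representations of quivers over finite fields, J. Algebra 226 (2000), 1011--1033.

\bibitem{KaTh} S. N. Karp and H. Thomas, $q$-Whittaker functions, finite fields, and Jordan forms, arXiv:2207.12590.

\bibitem{Ka} A. Kasraoui, Increasing and decreasing sequences of length two in 01-fillings of moon polyominoes, arXiv:0812.0799.

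\bibitem{KaZe} A. Kasraoui and J. Zeng, Distribution of crossings, nestings and alignments of two edges in matchings and partitions, Electron. J. Combin. 13 (2006), R33.

\bibitem{Kr} C. Krattenthaler, Growth diagrams, and increasing and decreasing chains in fillings of Ferrers shapes, Adv. in Appl. Math. 37 (2006), 404--431.

\bibitem{Mac} I. G. Macdonald, Symmetric Functions and Hall Polynomials, second edition, Oxford University Press, 1995.

\bibitem{MRS} K. Mallahi-Karai, S. Ram and H. Salmasian, Counting matrices of prescribed Jordan type in incidence algebras, arXiv:2611.21451.

\bibitem{Mu} S. Murthy, Unitary matrix models, free fermion ensembles, and the giant graviton expansion, arXiv:2202.06897.

\bibitem{Nt} I. Nteka, A $q$-deformation of the symplectic Schur functions and the Berele insertion algorithm, arXiv:1705.05454.

\bibitem{Ru} M. Rubey, Increasing and decreasing sequences in fillings of moon polyominoes, Adv. in Appl. Math. 47 (2011), 57--87.

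\bibitem{RuSt} M. Rubey and C. Stump, Crossings and nestings in set partitions of classical types, Electron. J. Combin. 17 (2010), R120; arXiv:0904.1097.

\bibitem{St} R. Steinberg, An occurrence of the Robinson--Schensted correspondence, J. Algebra 113 (1988), 523--528.

\end{thebibliography}
\end{document}
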